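\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bX}{\overline{X}}
\newcommand{\pl}{\partial}
\newcommand{\x}{\times}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\cjg}{\langle}
\newcommand{\cjd}{\rangle}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{Bergman and Calder\'on projectors for Dirac operators by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guillarmou, Moroianu and Park on the Poisson operator
and the Calder\'on and Bergman projectors of a Dirac operator on a compact manifold with boundary.
These operators are expressed through the Dirichlet problem for the square of the Dirac operator,
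and their singularities are found by integrating an ordinary differential equation along dilations.
We show that the Bergman kernel contains only the first power of the logarithm, as those authors
expected. We also correct one assertion of their theorem: the Poisson kernel can contain a logarithm.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bX$ be a compact connected Riemannian spin manifold of dimension $n+1\geq 2$, with interior
$X$ and boundary $M\neq\emptyset$. No product structure is assumed near $M$. Write $D$ for the
Dirac operator, $\gamma$ for restriction to $M$, and set
\begin{align*}
\cH:=\{\phi\in C^\infty(\bX;\Sigma);\ D\phi=0\},&& \cH_\pl:=\gamma\cH .
\end{align*}
The \emph{Bergman projector} $P$ and the \emph{Calder\'on projector} $\Pi$ are the orthogonal
projectors onto the $L^2$ closures of $\cH$ and $\cH_\pl$. The \emph{Poisson operator} $K$ sends
$\gamma\phi$ to $\phi$ for $\phi\in\cH$, and vanishes on $\cH_\pl^\perp$. Guillarmou, Moroianu and
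Park \cite[Theorem 1]{GMP} described these operators by means of scattering theory. Our aim is to
obtain their description from elliptic regularity and calculus. We start with a case where the
kernels can be written down.

\subsection*{Example: the cylinder}
On a product $\bX=[0,1]_x\x M_0$ one has $D=\cl(dx)(\pl_x+A)$, where $A$ is self-adjoint on the
closed manifold $M_0$ and anticommutes with $\cl(dx)$. Suppose that $A$ is invertible, and let
$(\psi_\mu)$ be an orthonormal eigenbasis, indexed by the eigenvalues with multiplicity. The
harmonic spinors $e^{-\mu x}\psi_\mu$ are orthogonal both on $X$ and on $M$. Normalizing them in
these two ways, we find the kernels at $(x,y;x',y')$:
\begin{align}\label{cyl}
KK^*=\sum_\mu \frac{e^{-\mu(x+x')}}{1+e^{-2\mu}}\,\psi_\mu(y)\psi_\mu(y')^*,&&
P=\sum_\mu \frac{2\mu\, e^{-\mu(x+x')}}{1-e^{-2\mu}}\,\psi_\mu(y)\psi_\mu(y')^*.
\end{align}
They are singular only where the two points meet on the boundary. The kernels of $K$ and $K^*$ are
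boundary values of the first one.

\subsection*{Harmonic spinors on manifolds with boundary}
Pseudodifferential projectors onto Cauchy data go back to Calder\'on \cite{Ca} and Seeley \cite{Se}.
For Dirac operators they are usually built from an invertible double, see
Booss-Bavnbek--Wojciechowski \cite{BW} and Booss-Bavnbek--Lesch--Zhu \cite{BLZ}. Poisson operators
and their compositions are the subject of Boutet de Monvel's calculus \cite{BdM}. Engli\v{s}
\cite{En} determined the kernel singularities in that calculus, and deduced expansions of the form
\eqref{form} below for the Poisson and harmonic Bergman kernels of a Euclidean domain. Combining
\cite{Se,BdM,En} is the most direct route to Theorem \ref{th1} that we know of in the literature;
it goes through the transmission property and the composition rules for boundary symbols. The
proof in \cite{GMP} uses instead the resolvent of a conformal asymptotically hyperbolic metric
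\cite{MM,GMP0}, followed by composition theorems for conormal kernels.

\subsection*{Polyhomogeneity}
Let $\Delta$ be the diagonal of $M\x M$. Blowing it up in $\bX\x\bX$ gives the manifold with
corners $\bX\x_0\bX$. Concretely, if $(x,y)$ are coordinates in which $M=\{x=0\}$, we write
$(x,x',y-y')=r\omega$ with $|\omega|=1$ and use $(y,r,\omega)$ as coordinates. The front face is
$\{r=0\}$, and $\rho$ denotes a defining function for it. The two other faces are the blow-ups
$M\x_0\bX$ and $\bX\x_0M$. We say that a kernel on one of the three products has \emph{type $d$}
if it equals
\begin{equation}\label{form}
\rho^{-d}a+\ell\log\rho ,
\end{equation}
with $a$ smooth on the blown-up space and $\ell$ smooth on the product itself. Kernels are taken
with respect to the Riemannian densities.

\begin{theorem}\label{th1}
The operator $K$ is bounded from $L^2(M)$ to $L^2(X)$, and:
\begin{enumerate}
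\item The Schwartz kernels of $K$, $K^*$ and $KK^*$ have type $n$.
\item $K^*K$ is a classical pseudodifferential operator of order $-1$ on $M$, so it maps $L^2$ to
$H^1$. There is a classical operator $(K^*K)^{-1}$ of order $1$ with $\Pi=(K^*K)^{-1}K^*K$, and
$\Pi$ is classical of order $0$.
\item $P=K(K^*K)^{-1}K^*$, and the Schwartz kernel of $P$ has type $n+1$.
\end{enumerate}
\end{theorem}

Part (2) is the same as in \cite[Theorem 1]{GMP}. Part (3) is stronger: the expansion obtained
there allows powers of $\log\rho$ up to the third, and the bound $1$ is stated as an expectation.
Part (1) differs from the statement in \cite{GMP}, for a reason explained below.

The proof has two ingredients. The first is algebraic. Let $J$ be Clifford multiplication by the
inner unit normal, and let $Ef$ solve $D^2u=0$, $\gamma u=f$. With $N:=\gamma DEJ$ and
$L:=N+JNJ^{-1}$, Green's formula gives
\begin{align*}
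\Pi=NL^{-1},&& K=DEJL^{-1},&& K^*K=L^{-1}\Pi,&& (K^*K)^{-1}=N.
\end{align*}
The second is a rescaling. Magnifying $D$ by $1/\eps$ at a boundary point produces a family of
invertible boundary problems, smooth down to $\eps=0$. By elliptic regularity, their kernels
satisfy Euler's homogeneity equation up to a smooth error. Integrating that equation shows that $N$
is classical and also gives \eqref{form}. We construct no boundary parametrix and need no
composition theorem beyond the usual one on the closed manifold $M$.

Several ideas are borrowed. That homogeneity modulo smooth functions characterizes classical
operators is due to Debord--Skandalis \cite{DS} and van Erp--Yuncken \cite{EY}; Lemma \ref{symbol}
is a version of their observation. Kang--Koo \cite{KK} used scaling to estimate harmonic Bergman
kernels. The formula for $P$ in Lemma \ref{first} is classical in complex and Clifford analysis
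\cite{Be,GS}. Valero \cite{V1,V2} computes the symbol of an operator equivalent to $\Pi$ from the
Dirichlet-to-Neumann map of $D^2$. The operators $R_\pm$ below invert the MIT bag problems
\cite{HMR} and play the role of the double of \cite{BLZ}, while \eqref{szego} is the counterpart
of a resolvent identity used in \cite{GMP}.

\subsection*{Logarithmic terms}
In \cite[Theorem 1(1)]{GMP} (we refer to the arXiv text) the kernels of $K$, $K^*$ and $KK^*$ are
said to be smooth on the blown-up spaces. The body of that paper makes this precise as
\eqref{form} with $d=n$ and $\ell=0$. The vanishing of $\ell$ is the only assertion of that theorem
which we do not prove, and it is false in general.

\begin{prop}\label{logs}
On the Riemannian product $[0,1]\x S^1\x S^2$, with unit round factors and the periodic spin
structure on $S^1$, none of the kernels of $K$, $K^*$, $KK^*$, $P$ can be written as in
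Theorem \ref{th1} with $\ell=0$.
\end{prop}

\subsection*{More general operators}
The proof applies to every formally self-adjoint operator of Dirac type, and we give it in that
generality.

\section{Dirichlet problem and rescaling}

Let $\Sigma$ be a Hermitian bundle over $\bX$ and $dv$ a smooth positive density. We call a first
order differential operator $D$ on $\Sigma$ of \emph{Dirac type} if it is formally self-adjoint
for $dv$ and $\cl(df):=[D,f]$ satisfies $\cl(\xi)^2=-|\xi|^2$. Let $x$ be the distance to $M$, give
$M$ the density $dv/dx$, and put $J:=\cl(dx)|_M$. Then $J^*=J^{-1}=-J$, and Green's formula reads
\begin{equation}\label{green}
\cjg Du,v\cjd-\cjg u,Dv\cjd=-\cjg J\gamma u,\gamma v\cjd,\qquad u,v\in H^1(X).
\end{equation}
We use three standard facts. Here $H^{-1}(X)$ is the dual of $H^1_0(X)$.
\begin{enumerate}
\item[(a)] For each integer $k\geq0$, the map
$(D^2,\gamma):H^{k+1}(X)\to H^{k-1}(X)\oplus H^{k+1/2}(M)$ is Fredholm of index $0$, and its
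nullspace consists of smooth sections. This is the variational theory of the Dirichlet problem for
strongly elliptic systems \cite[Ch.~4]{Mc}.
\item[(b)] If $\phi\in\cH$ and $\gamma\phi=0$, then $\phi=0$ (unique continuation,
\cite[Ch.~8]{BW}).
\item[(c)] On a closed manifold, classical pseudodifferential operators compose and act on Sobolev
spaces according to their orders. One which is elliptic of order $1$, formally self-adjoint and
injective on smooth sections has a classical inverse of order $-1$ \cite[Ch.~I]{Sh}.
\end{enumerate}

\subsection{Green operators}
If $D^2u=0$ and $\gamma u=0$, then $\|Du\|^2=0$ by \eqref{green}, so $u=0$ by (b). The map in (a)
is therefore an isomorphism. We write its inverse as $(u,f)\mapsto Gu+Ef$, and we set
$N:=\gamma DEJ$.

\begin{lemma}\label{first}
One has $P=\Id-DGD$. For $f\in C^\infty(M)$, the section $DEJf$ lies in $\cH$ and
\begin{equation}\label{key}
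\cjg DEJf,\phi\cjd=\cjg f,\gamma\phi\cjd\qquad\text{for all }\phi\in\cH.
\end{equation}
\end{lemma}
\begin{proof}
The operator $DGD$ is bounded on $L^2$. It is the identity on $DH^1_0$ and vanishes on
$(DH_0^1)^\perp=\{u\in L^2;Du=0\}$. Thus $\Id-DGD$ is the orthogonal projector onto the latter
space. It preserves $C^\infty(\bX)$, so $\cH$ is dense in its range. The second statement follows
from $D^2E=0$ and \eqref{green}.
\end{proof}

We consider three boundary problems for an operator $Q$ of order $m$: the operator $Q=D^2$ with
the condition $\gamma u=0$, and $Q=D$ with one of the conditions $J\gamma u=\pm i\gamma u$. A
problem is \emph{well posed} if, for every $D$ and every $k\geq0$, $Q$ is an isomorphism from the
sections in $H^{k+m}$ satisfying the condition onto $H^k$. The first problem is well posed, with
inverse $G=G^*$. Lemma \ref{MIT} will show that the other two are well posed, with inverses
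$R_\pm=R_\mp^*$. To avoid repetition we treat $G$ and $R_\pm$ together in this section. The
statements about $R_\pm$ are used only after Lemma \ref{MIT}.

\subsection{Locality}
By a \emph{family} we mean operators $D_s$ of Dirac type on a fixed Hermitian bundle, depending
smoothly on parameters $s$ together with their metrics and densities, and such that $J$ does not
depend on $s$. Smoothness of a kernel is always meant jointly with $s$ and up to the boundary. An
operator $W$ attached to each $D$ is called \emph{local} if:
\begin{enumerate}
\item[(L1)] for every family, the kernel of $W_s$ is smooth off the diagonal;
\item[(L2)] if two families, possibly on different manifolds, coincide together with their
densities on a common relatively open set $U$, then the kernels of $W_s$ and $W'_s$ differ over
$U\x U$ by a smooth kernel.
\end{enumerate}
For operators on the boundary, $U\x U$ is replaced by $(U\cap M)\x(U\cap M)$.

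Call $B_s$ \emph{regularizing} if it is a smooth family of bounded operators $L^2\to H^k$ for
every $k$. If $B_s$ and $B_s^*$ are regularizing, the kernel of $B_s$ is smooth. Indeed, the
inclusion $H^{k+n+1}\subset H^k$ is Hilbert--Schmidt, so all derivatives of the kernel in the left
variable alone, or in the right variable alone, lie in $L^2(X\x X)$, smoothly in $s$. Extending
across the boundary in each variable and taking Fourier transforms in charts, we get the same for
mixed derivatives.

\begin{lemma}\label{local}
The operators $G$, $R_\pm$, $P$ and $N$ are local.
\end{lemma}
\begin{proof}
Let $T$ be $G$ or $R_\pm$; we omit $s$. It is a smooth family of operators $H^k\to H^{k+m}$, being
the inverse of a smooth family of isomorphisms between fixed spaces. Multiplication by a function
preserves the boundary conditions. Hence, in the situation of (L2),
\begin{equation}\label{comm}
\chi T-T'\chi=T'[Q,\chi]T,\qquad \chi\in C_c^\infty(U).
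\end{equation}
First take $U=\bX$, $T'=T$, and functions $\chi,\varphi$ with disjoint supports. Choose $\chi_1$
equal to $1$ near $\operatorname{supp}\chi$ and to $0$ near $\operatorname{supp}\varphi$. Then
\[\chi T\varphi=T[Q,\chi]\,\chi_1T\varphi .\]
Since $T[Q,\chi]$ gains one derivative, induction on $k$, for all such pairs at once, shows that
$\chi T\varphi$ is regularizing. Its adjoint has the same form, and (L1) follows.

Next take $\varphi,\chi\in C_c^\infty(U)$ with $\chi=1$ near $\operatorname{supp}\varphi$. By
\eqref{comm},
\[\varphi T\varphi-\varphi T'\varphi=\varphi T'[Q,\chi]T\varphi .\]
This is regularizing because $[Q,\chi]$ vanishes near $\operatorname{supp}\varphi$. The same holds
for the adjoint, and (L2) follows.

Both properties pass from $G$ to $P=\Id-DGD$. They also pass to $N$, because
\begin{equation}\label{NG}
Nf=\gamma D(\Id-GD^2)\big(\theta(x)(Jf)(y)\big)
\end{equation}
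in any fixed collar, where $\theta$ is a cutoff with $\theta(0)=1$ and arbitrarily small support.
\end{proof}

\subsection{The rescaled family}\label{resc}
Fix a point of $M$, and take boundary normal coordinates $w=(w_0,\dots,w_n)=(x,y)$ centered there.
Choose a unitary frame adapted to the eigenbundles of $\cl(dx)$, so that $\cl(dx)$ is a constant
matrix $J$. For a smooth $\sigma>0$, replacing $(D,dv)$ by $(\sigma D\sigma^{-1},\sigma^{-2}dv)$
conjugates all our operators by $\sigma$. So we may assume that $dv=dw$ near the origin. Then
\[D=\tfrac12\sum_{j=0}^n(c_j\pl_j+\pl_jc_j)+b,\qquad c_j=\cl(dw_j)=-c_j^*,\quad b=b^*,\]
on a half-ball $B_{3\delta}=\{|w|<3\delta,\ x\geq0\}$ with $\delta<1/6$. We regard $B_{3\delta}$
also as a subset of the cylinder $Y:=[0,1]\x\rr^n/\zz^n$.

Choose $\chi\in C_c^\infty(B_{3\delta};[0,1])$ equal to $1$ on $B_{2\delta}$. For a boundary point
$p$ with $|p|\leq\delta$, and $\eps\in[0,1]$, define $h:Y\to B_{3\delta}$ by
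$h(w)=p+\eps\chi(w)(w-p)$, and put
\[D_{p,\eps}:=\tfrac12\sum_{j=0}^n\big((c_j\circ h)\pl_j+\pl_j(c_j\circ h)\big)+\eps\, b\circ h .\]
This is a family on $Y$, for the density $dw$ and the metric with coefficients $g_{ij}\circ h$. The
operator $D_{p,1}$ equals $D$ on $B_{2\delta}$, and $D_{p,0}$ has constant coefficients.

Let $W$ be one of $R_\pm$, $P$, $N$, and let $W_{p,\eps}(w,w')$ be its kernel for $D_{p,\eps}$. Set
\[\kappa_W(p,\eps,Z):=W_{p,\eps}\big((x,p),(x',p-z)\big),\qquad Z=(x,x',z),\quad |Z|<\delta .\]
For $R_\pm$ and $P$ we view $\kappa_W$ as a smooth function off the diagonal $\{x=x',z=0\}$. For
$N$ we have $Z=z$, and $\kappa_N$ is the distribution
$\varphi\mapsto \big(N_{p,\eps}\varphi(p-\cdot)\big)(p)$. By \eqref{NG} it has finite order and
depends smoothly on $(p,\eps)$.

\begin{prop}\label{euler}
Let $d=n$ for $W=R_\pm$, and $d=n+1$ for $W=P,N$. Near the origin, the kernel of $W$ differs from
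$\kappa_W(y,1,Z)$, $z=y-y'$, by a smooth kernel. Moreover
\begin{equation}\label{eul}
(Z\cdot\pl_Z-\eps\pl_\eps+d)\,\kappa_W
\end{equation}
agrees with a function which is smooth in $(p,\eps,Z)$ everywhere, including $Z=0$ and $\eps=0$.
\end{prop}
\begin{proof}
The first claim is (L2) for $D_{p,1}$ and the constant family $D$, evaluated at $p=y$.

For $\la\in[\frac12,1]$, let $\Phi$ be the flow at time $\log\la$ of the vector field
$\chi(w)(w-p)\cdot\pl_w$, which is tangent to $\pl Y$. On $B_{2\delta}$ we have
$\Phi(w)=p+\la(w-p)$. Consider
\[D':=\la\,\Phi^*D_{p,\eps}(\Phi^*)^{-1},\qquad dv':=\la^{-n-1}\Phi^*dw .\]
This is a family with parameters $(p,\eps,\la)$. Its operators $R_\pm$, $P$, $N$ are those of
$D_{p,\eps}$, conjugated by $\Phi^*$ and multiplied by $\la^{-1}$, $1$, $\la$ respectively. Its
boundary density is $\la^{-n}\Phi^*dy$. In each case the kernel is therefore
$\la^dW_{p,\eps}(\Phi w,\Phi w')$.

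By the chain rule, $(D',dv')=(D_{p,\la\eps},dw)$ on $B_{2\delta}$. So (L2) shows that
\[\la^d\kappa_W(p,\eps,\la Z)-\kappa_W(p,\la\eps,Z)\]
is smooth in $(p,\eps,\la,Z)$. Its derivative at $\la=1$ is \eqref{eul}.
\end{proof}

Two calculus lemmas which integrate \eqref{eul} are proved in the Appendix.

\section{Calder\'on and Bergman projectors}

\subsection{The Calder\'on projector and the operator $K$}

\begin{lemma}\label{Nclassical}
$N$ is a classical pseudodifferential operator of order $1$, with principal symbol
$|\xi|+i\,\cl(\xi)J$.
\end{lemma}
\begin{proof}
By (L1), Proposition \ref{euler} and Lemma \ref{symbol}, $N$ is classical of order $1$. Its
principal symbol at $p$ is $\lim_{t\to\infty}t^{-1}a(p,0,t\xi)$, where $a$ is the Fourier transform
of $\kappa_N$ cut off near $z=0$.

To find this limit, consider $D_{p,0}=J\pl_x+\sum_{j\geq1}c_j(p)\pl_j$ on $Y$. Let
$\xi\in2\pi\zz^n\setminus\{0\}$, and let $f$ equal $e^{iy\xi}v$ on $\{x=0\}$, with $v$ constant, and
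$0$ on $\{x=1\}$. With $|\xi|$ the norm at $p$, we have
\begin{align*}
EJf=\frac{\sinh((1-x)|\xi|)}{\sinh|\xi|}\,e^{iy\xi}Jv,&&
(N_{p,0}f)|_{x=0}=\big(|\xi|\coth|\xi|+i\,\cl(\xi)J\big)e^{iy\xi}v .
\end{align*}
By (L1), this multiplier differs from $a(p,0,\xi)$ by the Fourier coefficients of a smooth
function. This gives the principal symbol in lattice directions, and then in all directions by
continuity.
\end{proof}

\begin{prop}\label{algebra}
The operator $L:=N+JNJ^{-1}$ has a classical inverse of order $-1$, and
\begin{align*}
&\Pi=NL^{-1},&& \Id-\Pi=J\Pi J^{-1},&& K=DEJL^{-1},\\
&K^*K=L^{-1}\Pi,&& NK^*K=\Pi,&& KNK^*=P.
\end{align*}
Moreover $K$ is bounded from $H^{k-1/2}(M)$ to $H^k(X)$ for every integer $k\geq0$.
\end{prop}
\begin{proof}
Since $J$ anticommutes with $\cl(\xi)$ for $\xi\in T^*M$, the principal symbol of $L$ is $2|\xi|$.
By \eqref{key},
\[\cjg f,Nf'\cjd=\cjg DEJf,DEJf'\cjd .\]
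Thus $N$ is symmetric and non-negative, and $\cjg f,Nf\cjd=0$ forces $Jf\in\cH_\pl$. If $Lf=0$,
this applies to $f$ and to $J^{-1}f$, so both $Jf$ and $f$ lie in $\cH_\pl$. But
$J\cH_\pl\perp\cH_\pl$ by \eqref{green}, hence $f=0$. By (c), $L^{-1}$ exists and is classical of
order $-1$.

For smooth $f$, the identity
\[f=NL^{-1}f+JNJ^{-1}L^{-1}f\]
splits $f$ along the orthogonal spaces $\cH_\pl$ and $J\cH_\pl$. This gives the first two formulas.
The section $DEJL^{-1}f$ lies in $\cH$ and has boundary value $\Pi f$, so it is $Kf$. The mapping
properties of $K$ now follow from (a).

For $u\in C^\infty(\bX)$ we have $Pu\in\cH$, and \eqref{key} gives
$\cjg Kf,u\cjd=\cjg Kf,Pu\cjd=\cjg L^{-1}f,\gamma Pu\cjd$. Hence
\[K^*u=L^{-1}\gamma Pu .\]
It follows that $K^*K=L^{-1}\Pi$, that $NK^*K=\Pi^2=\Pi$, and that $KNK^*u=K\Pi\gamma Pu=Pu$. The
last identity extends to $L^2$, since $K^*$ maps $L^2$ to $H^{1/2}$ by duality.
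\end{proof}

With $(K^*K)^{-1}:=N$, this proves the boundedness of $K$, part (2) of Theorem \ref{th1}, and the
formula in part (3).

\subsection{The kernels of $KK^*$ and of the Bergman projector}

\begin{lemma}\label{MIT}
The two problems $Du=f$, $J\gamma u=\pm i\gamma u$ are well posed. Their inverses satisfy
$R_\pm^*=R_\mp$ and
\begin{equation}\label{szego}
KK^*=\tfrac1{2i}(R_+-R_-).
\end{equation}
\end{lemma}
\begin{proof}
If $u\in H^1$ is a solution with $f=0$, then \eqref{green} gives $\|\gamma u\|^2=0$. So $u=0$, by
uniqueness for the Dirichlet problem.

Given $f\in H^k$, put $v:=(\Id-K\gamma)DGf\in H^{k+1}$. Then $Dv=f$ and $\Pi\gamma v=0$, so
$\Pi J\gamma v=J\gamma v$. By \eqref{green}, for smooth $\psi$,
\[\cjg f,K\psi\cjd=-\cjg J\gamma v,\Pi\psi\cjd=-\cjg J\gamma v,\psi\cjd .\]
Thus $K^*f=-J\gamma v\in H^{k+1/2}$. The section $R_\pm f:=v\pm iKK^*f$ lies in $H^{k+1}$ and
solves $Du=f$. Its boundary value $(J\pm i)K^*f$ lies in the $\pm i$ eigenbundle of $J$. This
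proves well-posedness and \eqref{szego}. The two eigenbundles are orthogonal, so \eqref{green}
gives $R_+^*=R_-$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th1}]
Let $W$ be $KK^*$ or $P$, and let $d$ be $n$ or $n+1$ respectively. By \eqref{szego} and Lemma
\ref{first}, for any family $W_s$ is a smooth family of bounded self-adjoint operators on $L^2$.
Since $DW=0$, we have
\[\chi W=R_+[D,\chi]W,\qquad \chi\in C_c^\infty(X).\]
The induction used in Lemma \ref{local} shows that $\chi W$ is regularizing, so $\chi W\chi$ has a
smooth kernel. Together with (L1), this proves that the kernel of $W_s$ is smooth outside $\Delta$.

In particular $\kappa_W$, defined as in Section \ref{resc}, is smooth for all $Z\neq0$. By
Proposition \ref{euler} and Lemma \ref{kernel}, near each point of $\Delta$ the kernel of $W$ equals
\[r^{-d}a(y,r,\omega)+\ell(y,r\omega)\log r,\qquad r\omega=(x,x',y-y'),\]
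with $a$ and $\ell$ smooth. As $\rho/r$ is smooth and positive on the blow-up, a partition of unity
gives \eqref{form}.

Finally, $\gamma K=\Pi$ and $K\Pi=K$ imply $K^*=\gamma KK^*$. So the kernel of $K^*$ is the
restriction of that of $KK^*$ to the face $M\x_0\bX$, and has type $n$. The kernel of $K$ is its
adjoint.
\end{proof}

\section{Logarithmic terms on a cylinder}

\begin{proof}[Proof of Proposition \ref{logs}]
We use \eqref{cyl} with $M_0=S^1\x S^2$, so $n=3$. The Dirac operator of $S^2$ has eigenvalues
$\pm j$, $j\geq1$, each of multiplicity $2j$ \cite[Ch.~2]{Gi}. The spinor bundle of $\bX$ consists
of two copies of that of $S^2$, and the spectrum of $A$ is symmetric. Hence the positive
eigenvalues of $A$ are $\mu=(m^2+j^2)^{1/2}$, each pair $(m,j)\in\zz\x\zz_{\geq1}$ being counted
$4j$ times. Put
\begin{align*}
\tau(x):=\sum_{\mu>0}e^{-\mu x},&& \zeta_+(s):=\sum_{\mu>0}\mu^{-s}.
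\end{align*}
In \eqref{cyl}, set $y=y'$, take traces and integrate over $M_0$. Up to functions smooth near
$x=x'=0$, we obtain $\tau(x+x')$ and $-2\tau'(x+x')$ respectively.

Suppose that $\ell=0$ for one of the four kernels. Take $x'=0$ for $K$, $x=0$ for $K^*$, and $x=x'$
for $KK^*$ or $P$. We find that $x^3\tau(x)$ or $x^4\tau'(x)$ is smooth at $0$, and in either case
$x^4\tau'(x)$ is. Consequently
\[-\int_0^\infty x^s\tau'(x)\,dx=\Gamma(s+1)\zeta_+(s)\]
extends meromorphically with only simple poles. So $\zeta_+$ is regular at $s=-1$.

On the other hand, Poisson summation in $m$ gives, for $\Re(s)>3$,
\[\Gamma(\tfrac s2)\zeta_+(s)=\int_0^\infty t^{\frac s2-1}\sum_{j\geq1}4je^{-tj^2}
\sqrt{\frac\pi t}\sum_{l\in\zz}e^{-\pi^2l^2/t}\,dt .\]
The terms with $l\neq0$ contribute an entire function. The term $l=0$ equals
$4\sqrt\pi\,\Gamma(\frac{s-1}2)\zeta(s-2)$, where $\zeta$ is Riemann's function. Since
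$\zeta(-3)=1/120\neq0$ and $\Gamma(-\frac12)$ is finite, $\zeta_+$ has a pole at $s=-1$. This is a
contradiction.
\end{proof}

\appendix
\section{Homogeneity up to a smooth error}

In both lemmas $\eps$ ranges over $[0,1]$. Everything depends smoothly on a parameter $p$, which we
omit in the proofs.

\begin{lemma}\label{symbol}
Let $\kappa(p,\eps,z)$ be a smooth family of distributions on $\{z\in\rr^n;|z|<\delta\}$, smooth in
all variables for $z\neq0$. Assume that $(z\cdot\pl_z-\eps\pl_\eps+n+1)\kappa$ is smooth. Let
$\varphi\in C_c^\infty(|z|<\delta)$ equal $1$ near $0$, and put
$a(p,\eps,\xi):=\int e^{-iz\xi}\varphi(z)\kappa(p,\eps,z)\,dz$. Then $a(p,1,\xi)$ is a classical
symbol of order $1$, with principal part $\lim_{t\to\infty}t^{-1}a(p,0,t\xi)$.
\end{lemma}
\begin{proof}
The function $a$ is smooth, and $q:=(\xi\cdot\pl_\xi+\eps\pl_\eps-1)a$ is the Fourier transform of
a smooth function with compact support. So $q$ and all its derivatives decay rapidly in $\xi$. For
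$|\omega|=1$ and $0<r\leq1$, integrate the $t$-derivative of $t^{-1}a(tr,t\omega)$ over $[1,1/r]$:
\[r\,a(1,\omega/r)=a(r,\omega)+\int_1^{1/r}t^{-2}q(tr,t\omega)\,dt .\]
By the decay of $q$, every derivative of the right-hand side stays bounded as $r\to0$. Hence
$r\,a(1,\omega/r)$ is smooth up to $r=0$, which says that $a(1,\xi)$ is classical of order $1$. The
value at $r=0$ is
$a(0,\omega)+\int_1^\infty t^{-2}q(0,t\omega)\,dt=\lim_{t\to\infty}t^{-1}a(0,t\omega)$.
\end{proof}

The integral in the next proof is the simplest instance of Melrose's push-forward theorem
\cite{Me}. We expand it by hand.

\begin{lemma}\label{kernel}
Let $\kappa(p,\eps,Z)$ be smooth for $Z\in[0,\infty)^2\x\rr^n$, $0<|Z|<\delta$, and let $d\geq0$ be
an integer. Assume that $f:=(Z\cdot\pl_Z-\eps\pl_\eps+d)\kappa$ extends smoothly to $Z=0$. Then,
for $|\omega|=1$ and small $r>0$,
\[\kappa(p,1,r\omega)=r^{-d}a(p,r,\omega)+\ell(p,r\omega)\log r ,\]
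with $a$ smooth up to $r=0$ and $\ell(p,Z)$ smooth up to $Z=0$.
\end{lemma}
\begin{proof}
After a dilation of $Z$ we may assume $\delta>1$. Put $F(\eps,t):=t^df(\eps,t\omega)$, which is
smooth on $[0,1]^2$ and in $\omega$. Integrating the $t$-derivative of $t^d\kappa(r/t,t\omega)$
over $[r,1]$ gives
\[r^d\kappa(1,r\omega)=\kappa(r,\omega)-I_F(r),\qquad I_F(r):=\int_r^1F(r/t,t)\,\frac{dt}t .\]
The term $\kappa(r,\omega)$ is smooth up to $r=0$. Write
$F=F(0,0)+\eps u(\eps)+tv(t)+\eps tF_1(\eps,t)$ with $u,v,F_1$ smooth. Then
\[I_F(r)=-F(0,0)\log r+\int_r^1(u+v)(t)\,dt+rI_{F_1}(r).\]
Let $F_{jj}$ be the Taylor coefficient of $\eps^jt^j$ in $F$. Iterating $m$ times, we get, modulo
smooth functions,
\[I_F(r)\equiv-\log r\sum_{j<m}F_{jj}r^j+r^mI_{F_m}(r).\]
For any smooth $H$ we have $I_H=O(|\log r|)$ and $r\pl_rI_H=I_{\eps\pl_\eps H}-H(1,r)$. Therefore
$r^mI_{F_m}$ is of class $C^{m-1}$ up to $r=0$.

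By the definition of $F$, the coefficient $F_{jj}$ vanishes for $j<d$, and for $j\geq d$ it is a
homogeneous polynomial $\ell_{j-d}(\omega)$ of degree $j-d$. Borel's lemma provides a smooth
$\ell(Z)$ with Taylor series $\sum_j\ell_j(Z)$. Then
$a:=r^d\big(\kappa(1,r\omega)-\ell(r\omega)\log r\big)$ is of class $C^{m-1}$ for every $m$.
\end{proof}

\end{document}
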